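\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Weakly contact homeomorphisms]{Weakly contact homeomorphisms onto Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcc}{d_{cc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\sloppy

\begin{abstract}
If a Sobolev mapping from a Euclidean domain to the Heisenberg group $\Hn$ satisfies the weak contact equation, then its derivative has rank at most $n$ almost everywhere. We show that such a mapping can nevertheless be a homeomorphism of $\R^{2n+1}$ onto $\Hn$, and belong to $W^{1,p}_{\loc}$ for every $p<n+1$. The exponent is sharp: a continuous weakly contact mapping of a domain of dimension $k>n$ with derivative in weak $L^{n+1}$ is never injective. This solves the Sobolev version of Gromov's embedding problem. More generally, for $n<k\le 2n+1$ and $\frac{n+1}{n+2}\le s\le1$, a domain in $\R^k$ has an embedding into $\Hn$ of class $W^{s,p}_{\loc}$ if and only if $sp<n+1$.
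\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge1$. We realize the Heisenberg group $\Hn$ as $\R^n\times\R^n\times\R$ with the product
$$
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+y\cdot x').
$$
Vectors in the kernel of the left-invariant contact form
$$
\alpha=dz-y\cdot dx
$$
are called \emph{horizontal}, and minimizing the length of horizontal curves gives the Carnot-Carath\'eodory metric $\dcc$. Let $\Omega\subset\R^k$ be open and non-empty. A mapping $f\in W^{1,1}_{\loc}(\Omega;\R^{2n+1})$ is \emph{weakly contact} if
\begin{equation}\label{contact}
\im Df(\xi)\subset\ker\alpha(f(\xi))\quad\text{for almost every }\xi\in\Omega .
\end{equation}
A continuous mapping is weakly contact and of class $W^{1,p}_{\loc}$ exactly when it belongs to the metric-valued Sobolev space $W^{1,p}_{\loc}(\Omega;\Hn)$; see \cite[Proposition~6.8]{DHLT}.

When $k>n$, equation \eqref{contact} forces the mapping to degenerate. Balogh, Haj{\l}asz and Wildrick \cite{BHW} and, independently, Magnani, Mal\'y and Mongodi \cite{MMM} proved that the derivative of a weakly contact mapping has rank at most $n$ almost everywhere. This extended Magnani's theorem on the non-existence of horizontal Sobolev surfaces \cite{Magnani}.

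The topological counterpart of this degeneracy is the subject of Gromov's embedding problem: how regular can an \emph{injective} mapping $\Omega\to\Hn$ be if $k>n$? Gromov \cite[3.1.A]{Gromov} showed that its H\"older exponent is at most $\frac{n+1}{n+2}$; see \cite{LZ,HS,HMS} for other proofs and refinements. In \cite[Theorem~1.11]{BHW}, injectivity is excluded for mappings that are H\"older continuous with exponent above $1/2$ and Lipschitz into $\R^{2n+1}$. The proof consists in showing that these mappings satisfy \eqref{contact}. It is therefore natural to ask whether \eqref{contact} is itself incompatible with injectivity. Our main result shows that it is not, even in the top dimension.

\begin{theorem}\label{main}
There is a homeomorphism $f$ of $\R^{2n+1}$ onto $\Hn$ that is weakly contact and belongs to $W^{1,p}_{\loc}$ for every $1\le p<n+1$. Given $\eps>0$, it can be chosen so that $\dcc(f(q),q)<\eps$ for all $q$, and so that it commutes with the left translations by the lattice $\Z^{2n+1}\subset\Hn$.
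\end{theorem}

Consequently, weakly contact embeddings of all dimensions are abundant.

\begin{corollary}\label{approx}
Let $g\colon\Omega\to\R^{2n+1}$ be a locally Lipschitz topological embedding, and let $\eps>0$. Then there is a weakly contact topological embedding $f\colon\Omega\to\Hn$ that belongs to $W^{1,p}_{\loc}$ for every $p<n+1$ and satisfies $\dcc(f,g)<\eps$ everywhere.
\end{corollary}

To our knowledge, no continuous injective weakly contact mapping with $k>n$ was previously known, even for $n=1$, $k=2$ and $p=1$. There are graphs with horizontal tangent planes almost everywhere that have bounded variation \cite{BHT} or are H\"older continuous \cite{HM}, but by the rank theorem they are not Sobolev. The space-filling mapping of \cite[Example~1.7]{BHW} is weakly contact, and Wenger and Young \cite{WY} constructed proper mappings $\R^3\to\mathbb H^1$ of degree one with H\"older exponent close to $2/3$. Neither construction provides injectivity.

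The closest results in the Euclidean setting are those of Hencl \cite{Hencl}, Liu and Mal\'y \cite{LM}, and Faraco, Mora-Corral and Oliva \cite{FMO}, who built Sobolev homeomorphisms with derivatives of low rank. In particular, \cite{FMO} gives a homeomorphism with $\operatorname{rank}Df\le n$ and $Df$ in weak $L^{n+1}$. The next theorem shows that Theorem~\ref{main} is sharp, and that at the endpoint the contact equation is more restrictive than the rank bound it implies.

\begin{theorem}\label{endpoint}
Let $k>n$, and let $f\colon\Omega\to\Hn$ be continuous and weakly contact. If $|Df|$ is locally in weak $L^{n+1}$, then $f$ is not injective.
\end{theorem}

We can also treat fractional smoothness. For $0<s<1$, we write $f\in W^{s,p}_{\loc}(\Omega;\Hn)$ if every point of $\Omega$ has a neighborhood $B$ with
$$
\int_B\int_B\frac{\dcc(f(\xi),f(\xi'))^p}{|\xi-\xi'|^{k+sp}}\,d\xi\,d\xi'<\infty .
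$$
The following statement answers the embedding question for every order of smoothness from Gromov's exponent up to $1$.

\begin{theorem}\label{scale}
Let $n<k\le 2n+1$, $\frac{n+1}{n+2}\le s\le1$ and $1\le p<\infty$. There is a continuous injective mapping in $W^{s,p}_{\loc}(\Omega;\Hn)$ if and only if $sp<n+1$.
\end{theorem}

The existence part holds for all $0<s\le1$. We make no claim about H\"older embeddings with exponent below $\frac{n+1}{n+2}$.

Here is an outline of the proof of Theorem~\ref{main}. Weak limits of weakly contact mappings remain weakly contact, so one cannot start from the identity and correct it by oscillations with bounded Sobolev norm. Instead, we keep the equation exact at every stage and gain injectivity in the limit, in the spirit of Bing's shrinking method \cite{Bing}. We write down a periodic horizontal polyhedron $K$ of dimension $n$ that is contained in its own rescaled copies. The complement of a second $n$-dimensional polyhedron retracts onto $K$, and the retraction is weakly contact and of class $W^{1,p}_{\loc}$ for $p<n+1$. The main step replaces this retraction by a mapping onto a much finer copy of $K$. The new mapping separates nearby points, yet its derivative is almost unchanged in $L^p$.

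Several ingredients have antecedents. The polyhedron $K$ is a periodic Legendrian version of the conic Lagrangian attached to a fan by Fang, Liu, Treumann and Zaslow \cite{FLTZ}. Horizontal mappings of skeleta were used for filling and extension problems in \cite{Gromov,Young,WY}. Projection onto a skeleton, with averaging over its singular set, goes back to Federer and Fleming \cite{FF}. Our proof of non-injectivity adapts the mollification argument of Haj{\l}asz and Schikorra \cite{HS}, which rests on Rumin's decomposition of forms \cite{Rumin}.

Section~\ref{heis} fixes our conventions for the Heisenberg group. The polyhedron is constructed in Section~\ref{skeleton}, the retraction in Section~\ref{projection}, and two auxiliary families of homeomorphisms in Section~\ref{thin}. Theorem~\ref{main} and Corollary~\ref{approx} are proved in Section~\ref{homeo}, and Theorems~\ref{endpoint} and~\ref{scale} in Section~\ref{nonexistence}.

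In Sections~\ref{skeleton}--\ref{homeo}, the letter $C$ stands for a constant that depends only on $n$ and on choices made once and for all, and $C_p$ may also depend on $p$. Their values can change from line to line. Lebesgue measure is denoted by $|E|$.

\section{The Heisenberg group}\label{heis}

Our coordinates become those of \cite{BHW} after the substitution $t=4z-2x\cdot y$. Left translations are affine maps of $\R^{2n+1}$, and Lebesgue measure is invariant under left and right translations. We put
$$
\pi(x,y,z)=(x,y),\qquad e=(0,0,1),\qquad \delta_\lambda(x,y,z)=(\lambda x,\lambda y,\lambda^2z).
$$
The dilation $\delta_\lambda$ is an automorphism that multiplies $\dcc$ by $\lambda$, and $\dcc(0,(x,y,z))$ is comparable to $|x|+|y|+|z|^{1/2}$.

For $0<\lambda\le1$, consider the left-invariant Riemannian metric
$$
|v|_\lambda=\bigl(|d\pi(v)|^2+\lambda^{-2}\alpha(v)^2\bigr)^{1/2},
$$
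and let $d_\lambda$ be its distance. We abbreviate $|v|=|v|_1$ and $d=d_1$. Then
\begin{equation}\label{metrics}
d\le d_\mu\le d_\lambda\le\dcc\quad\text{for }\lambda\le\mu\le1,\qquad d_\lambda(\delta_\lambda q,\delta_\lambda q')=\lambda\, d(q,q').
\end{equation}
Unless we say otherwise, distances and Lipschitz constants in $\Hn$ refer to $d$. For a mapping $g$ of $\Hn$, the symbol $|Dg|_\lambda$ denotes the operator norm from $|\cdot|$ to $|\cdot|_\lambda$.

The subgroup $\Gamma=\Z^{2n+1}$ acts on the left with fundamental domain $Q=[0,1)^{2n+1}$. A set, function or vector field is \emph{periodic} if it is $\Gamma$-invariant, and a mapping of $\Hn$ is \emph{periodic} if it commutes with $\Gamma$. Estimates for periodic objects need only be checked on a bounded set, where $d$ is comparable to the Euclidean distance. For a mapping $g$ we write
$$
g^\lambda=\delta_\lambda\circ g\circ\delta_{1/\lambda}.
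$$
If $g$ is periodic and $1/\lambda$ is an integer, then $g^\lambda$ is periodic, because $\delta_{1/\lambda}\Gamma\subset\Gamma$.

We will use the following pointwise inequality; compare \cite[Theorem~1.5]{BHW}.

\begin{lemma}\label{pointwise}
Let $f\colon\Omega\to\Hn$ be continuous and weakly contact, and let $B$ be a ball with $5B\Subset\Omega$. If $M$ is the Hardy-Littlewood maximal function of $|Df|\chi_{5B}$, then
$$
\dcc(f(\xi),f(\xi'))\le C(k)\,|\xi-\xi'|\,(M(\xi)+M(\xi'))\quad\text{for all }\xi,\xi'\in B .
$$
\end{lemma}

\begin{proof}
On almost every segment parallel to a coordinate axis, $f$ is an absolutely continuous horizontal curve, whose length is the Euclidean length of its image under $\pi$. Hence, for every $q$, the function $\dcc(f(\cdot),q)$ is continuous and Sobolev, with partial derivatives bounded by $|Df|$. Apply the pointwise inequality for real-valued Sobolev functions \cite{Hajlasz} to this function, with $q=f(\xi')$.
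\end{proof}

\section{A horizontal skeleton}\label{skeleton}

The hyperplanes $\{y_i\in\Z\}$ and $\{y_i-y_j\in\Z\}$ cut $\R^n$ into the simplices of the Freudenthal triangulation. This triangulation is $\Z^n$-invariant and has vertex set $\Z^n$. The edges of an $n$-simplex issuing from one vertex form a basis of $\Z^n$. If $\tau$ is a simplex and $m$ is a positive integer, then $m\tau$ is a union of simplices.

For $b\in\Z^n$, let $t_b(y)$ be the barycentric coordinate of $y$ at the vertex $b$, and let
$$
\theta_b(x,y,z)=z-b\cdot x .
$$
We call $b$ \emph{active} at $(x,y,z)$ if $t_b(y)>0$. The active vertices are affinely independent, so the corresponding linear functions $\theta_b$ are linearly independent. Since $\sum t_b=1$ and $\sum t_b\,b=y$, we have
\begin{equation}\label{alpha}
\alpha=\sum_b t_b\,d\theta_b .
\end{equation}
Define
$$
K=\{q:\theta_b(q)\in\Z\text{ for every $b$ active at }q\},\qquad K^*=K+\tfrac12e .
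$$

\begin{lemma}\label{K}
The sets $K$ and $K^*$ are disjoint periodic polyhedra of dimension $n$, and $\alpha$ vanishes on every simplex contained in $K$. If $1/\lambda$ is a positive integer, then
\begin{equation}\label{selfsimilar}
K+\lambda^2\Z\, e\subset\delta_\lambda K .
\end{equation}
\end{lemma}

\begin{proof}
The set $K$ is the locally finite union, over all closed simplices $\tau$, of the sets
$$
\{y\in\tau,\ \theta_b\in\Z\text{ for all vertices $b$ of }\tau\}.
$$
Each of these is a polyhedron of dimension $\dim\tau+(n+1)-(\dim\tau+1)=n$, and $\alpha$ vanishes on it by \eqref{alpha}. Every point has an active vertex, so $K\cap K^*=\emptyset$. For $\gamma=(a,b',c)\in\Gamma$ we have $\theta_b(\gamma q)=\theta_{b-b'}(q)+c-b\cdot a$ and $t_b(y+b')=t_{b-b'}(y)$. This gives periodicity, and in particular $K+\Z e=K$.

It remains to show that $\delta_mK\subset K$ for $m=1/\lambda$. Let $q=(x,y,z)\in K$, and let $\tau$ be spanned by the vertices $b_0,\dots,b_j$ active at $q$. A vertex $b$ active at $\delta_mq$ lies in $m\tau$. As the edges $b_i-b_0$ are part of a basis of $\Z^n$, we have $b=\sum a_ib_i$ with integers $a_i$ whose sum is $m$. Therefore
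$$
\theta_b(\delta_mq)=m^2z-m\,b\cdot x=m\sum a_i\theta_{b_i}(q)\in\Z . \qedhere
$$
\end{proof}

Next we show that everything away from $K^*$ can be pushed close to $K$.

\begin{lemma}\label{Theta}
Let $E$ be a closed periodic set disjoint from $K^*$, and let $U$ be a periodic neighborhood of $K$. There is a smooth periodic diffeomorphism $\Theta$ that is the identity near $K$ and satisfies $\Theta(E)\subset U$.
\end{lemma}

\begin{proof}
The function
$$
F=\sum_b t_b\sin^2(\pi\theta_b)
$$
is periodic and Lipschitz, with $0\le F\le1$, $\{F=0\}=K$ and $\{F=1\}=K^*$. Over each $n$-simplex $\tau$ it agrees with a smooth function $F_\tau$.

We claim that at every point $q=(x,y,z)\notin K\cup K^*$ there is a vector $v$ such that
\begin{equation}\label{descent}
dF_\tau(v)<0\quad\text{for all $n$-simplices }\tau\ni y .
\end{equation}
Suppose first that $\theta_b(q)\notin\frac12\Z$ for some active $b$. Choose $v$ with $dy(v)=0$ and $d\theta_b(v)=-\sin(2\pi\theta_b(q))$ for all active $b$. Then $dF_\tau(v)=-\pi\sum t_b\sin^2(2\pi\theta_b)<0$. Otherwise, there are active vertices $b,b'$ with $\theta_b(q)\in\Z$ and $\theta_{b'}(q)\in\Z+\frac12$. Both are vertices of every $\tau\ni y$, so $v=(0,b-b',0)$ gives $dF_\tau(v)=-1$.

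Condition \eqref{descent} is convex in $v$ and persists at nearby points. A partition of unity thus yields a smooth periodic vector field $V$ on the complement of $K\cup K^*$ that satisfies \eqref{descent} everywhere. Choose $\eps>0$ with $E\subset\{F\le1-\eps\}$ and $\{F\le\eps\}\subset U$. Multiply $V$ by a non-negative smooth periodic function that equals $1$ on $\{\eps\le F\le1-\eps\}$ and vanishes near $K\cup K^*$. Along the resulting flow $F$ does not increase, and by compactness it decreases at a definite rate on $\{\eps\le F\le1-\eps\}$. Let $\Theta$ be the flow at a sufficiently large time.
\end{proof}

\section{Projection onto the skeleton}\label{projection}

Since $\Gamma$ acts freely and cocompactly by affine maps, $\Hn$ has a periodic triangulation by Euclidean simplices in which $K$ and $K^*$ are subcomplexes. After one barycentric subdivision, both subcomplexes are full and no simplex meets both of them. We fix this triangulation. From now on, the word simplex refers to it.

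Let $X$ be $K$ or $K^*$. Let $\sigma_X$ be the function that is affine on simplices, equal to $0$ at the vertices of $X$, and equal to $1$ at all other vertices. It is comparable to $\dist(\cdot,X)$. A point $q$ with $\sigma=\sigma_X(q)\in(0,1)$ is uniquely written as
$$
q=(1-\sigma)q_0+\sigma q_1 ,
$$
where $q_0\in X$ and $q_1\in\{\sigma_X=1\}$ lie in a common simplex. On each simplex, $(1-\sigma)q_0$ and $\sigma q_1$ are affine functions of $q$. Hence $|Dq_0|\le C/(1-\sigma)$ and $|Dq_1|\le C/\sigma$.

For an increasing bi-Lipschitz homeomorphism $\psi$ of $[0,1]$, put
$$
J_\psi(q)=(1-\psi(\sigma))q_0+\psi(\sigma)q_1 ,
$$
and let $J_\psi$ fix the points where $\sigma\in\{0,1\}$. This is a periodic bi-Lipschitz homeomorphism that preserves each simplex. Its inverse is $J_{\psi^{-1}}$, and
\begin{equation}\label{join}
|DJ_\psi|\le C\Bigl(\psi'(\sigma)+\frac{\psi(\sigma)}{\sigma}+\frac{1-\psi(\sigma)}{1-\sigma}\Bigr).
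\end{equation}
We apply this construction twice.

First take $X=K$. Let $\Pi(q)=q_0$ be the resulting retraction of $\{\sigma_K<1\}$ onto $K$, and let $U=\{\sigma_K\le1/2\}$. For $0<\mu\le1/2$, let $A_\mu=J_\psi$, where $\psi(\sigma)=\mu\sigma$ on $[0,\frac12]$ and $\psi$ is affine on $[\frac12,1]$. Then $A_\mu$ is $C$-Lipschitz, and
\begin{equation}\label{A}
A_\mu(q)=\Pi(q)+\mu\,(q-\Pi(q))\quad\text{for }q\in U .
\end{equation}
Let $\rho_\mu$ be the distance of the continuous Riemannian metric $|v|/(\mu+\dist(q,K))$. Applying \eqref{join} to $\psi^{-1}$ gives $|DA_\mu^{-1}|\le C/(\mu+\dist(\cdot,K))$, and therefore
\begin{equation}\label{Ainverse}
d(q,q')\le C\rho_\mu(A_\mu q,A_\mu q').
\end{equation}

Now take $X=K^*$. For $0<\kappa\le1/2$, let $\psi_\kappa(\sigma)=(1+\sigma)/2$ on $[\kappa,1]$, and let $\psi_\kappa$ be linear on $[0,\kappa]$. Fix a diffeomorphism $\Theta$ given by Lemma~\ref{Theta} for $U$ and $E=\{\sigma_{K^*}\ge1/2\}$. Set
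$$
G_\kappa=\Theta\circ J_{\psi_\kappa},\qquad T_\kappa=\{\sigma_{K^*}<\kappa\},\qquad W=1/\dist(\cdot,K^*).
$$
Outside $T_\kappa$, the homeomorphism $G_\kappa$ agrees with a locally bi-Lipschitz mapping
$$
G\colon\Hn\setminus K^*\to U
$$
that does not depend on $\kappa$ and is the identity near $K$. By \eqref{join},
\begin{equation}\label{G}
|DG|\le CW,\qquad |DG_\kappa|\le C/\kappa,\qquad |DG_\kappa^{-1}|\le C .
\end{equation}
Since $K^*$ has codimension $n+1$,
\begin{equation}\label{codim}
|Q\cap T_\kappa|\le C\kappa^{n+1},\qquad \int_QW^p<\infty\quad\text{for }p<n+1 .
\end{equation}

The \emph{projection onto the skeleton} is the mapping
$$
P=\Pi\circ G\colon\Hn\setminus K^*\to K .
$$
It agrees with $\Pi$ near $K$, it satisfies $\dcc(P(q),q)\le C$, and its local Lipschitz constant is at most $CW$.

If $h$ is a bi-Lipschitz homeomorphism of $\Hn$ and $0<\lambda\le1$, then $P^\lambda\circ h$ is weakly contact and of class $W^{1,p}_{\loc}$ for all $p<n+1$. Indeed, it is locally bounded, and it is locally Lipschitz outside a closed set of Hausdorff dimension $n$, which almost every line parallel to a coordinate axis misses. Its derivative is in $L^p_{\loc}$ by \eqref{codim}. It is horizontal almost everywhere because the mapping takes its values in $\delta_\lambda K$.

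We need two facts about compositions with $P$.

\begin{lemma}\label{average}
There is a family of periodic $C$-bi-Lipschitz diffeomorphisms $\Psi_v$, all equal to the identity in a fixed neighborhood of $K$ and moving points by at most $C$, with the following property. Let $1\le p<n+1$ and $0<\lambda\le1$, let $h$ be a bi-Lipschitz homeomorphism of $\Hn$, and let $E$ be a bounded measurable set. Then for some $v$,
$$
\int_E|D(\pi\circ P^\lambda\circ\Psi_v^\lambda\circ h)|^p\le C_p\int_E|Dh|_\lambda^p .
$$
\end{lemma}

\begin{proof}
Choose $r>0$ and a smooth periodic function $0\le\chi\le1$ that vanishes near $K$ and equals $1$ within distance $4r$ of $K^*$. For a left-invariant vector field $v$ with $|v|\le r$, let $\Psi_v$ be the time-one flow of $\chi v$.

If $\dist(q,K^*)\ge2r$, then $W(\Psi_vq)\le1/r$. Otherwise $\Psi_vq=q\exp v$, and $v\mapsto q\exp v$ preserves Lebesgue measure. By \eqref{codim}, the average of $W(\Psi_vq)^p$ over $v$ is thus at most $C_p$ for every $q$. By \eqref{metrics},
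$$
|D(\pi\circ P^\lambda\circ\Psi_v^\lambda\circ h)|\le C\,(W\circ\Psi_v\circ\delta_{1/\lambda}\circ h)\,|Dh|_\lambda
$$
almost everywhere. Integrate the $p$-th power over $E$ and average over $v$.
\end{proof}

\begin{lemma}\label{continuity}
Let $g_i$ and $g$ be Lipschitz mappings of $\Hn$, and let $E$ be a measurable set with $g(E)\subset K$. If $g_i\to g$ and $Dg_i\to Dg$ almost everywhere on $E$, then $D(\Pi\circ g_i)\to Dg$ almost everywhere on $E$.
\end{lemma}

\begin{proof}
For each simplex $\Sigma$ of dimension $2n+1$, the restriction of $\Pi$ to $\Sigma\cap U$ extends to a smooth mapping $\Pi_\Sigma$ of a neighborhood. Lipschitz mappings that agree on a set have the same derivative almost everywhere on it. So for almost every $q\in E$ and all large $i$,
$$
D(\Pi\circ g_i)(q)=D\Pi_\Sigma(g_i(q))\,Dg_i(q)\quad\text{whenever }g_i(q)\in\Sigma .
$$
For almost every $q\in E$, the image of $Dg(q)$ is tangent to the simplex $\Delta\subset K$ that contains $g(q)$ in its relative interior. For large $i$, any $\Sigma$ containing $g_i(q)$ contains $\Delta$. There are finitely many such $\Sigma$, and each $\Pi_\Sigma$ is the identity on $\Delta$. The claim follows.
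\end{proof}

\section{Thin neighborhoods of the skeleton}\label{thin}

The homeomorphism $A_\mu$ squeezes $U$ to Euclidean thickness $\mu$. To fit the geometry of $\Hn$ at scale $\mu$, the vertical thickness has to be $\mu^2$. The next lemma provides this further compression along all faces of $K$ at once.

\begin{lemma}\label{vertical}
There are $r>0$ and periodic bi-Lipschitz homeomorphisms $Z_\mu$, $0<\mu\le1/2$, with the following properties.
\begin{enumerate}
\item[(a)] $Z_\mu$ is $C$-Lipschitz, moves points by at most $C$, and $\pi\circ Z_\mu=\pi$.
\item[(b)] $Z_\mu(q+te)=q+\mu te$ for $q\in K$ and $|t|\le r$.
\item[(c)] On $\{\dist(\cdot,K)<r\}$ the mapping $Z_\mu$ is $C^1$, and
$$|\alpha(DZ_\mu(q)v)|\le C(\mu+\dist(q,K))|v| .$$
\item[(d)] $\rho_\mu(q,q')\le C\mu^{-1}d_\mu(Z_\mu q,Z_\mu q')$ for all $q,q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a hypersurface that contains $K$ and is tangent to the horizontal distribution along $K$. Two nearby points $q,q'\in K$ in a fixed bounded set can be joined by a polygonal path $\gamma$ in $K$ of length at most $C|q-q'|$. As $\alpha$ vanishes along $\gamma$,
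$$
|\alpha(q)(q'-q)|=\Bigl|\int_\gamma(\alpha(q)-\alpha)\Bigr|\le C|q-q'|^2 ,
$$
where $\alpha(q)$ is regarded as a constant form. This inequality and the Lipschitz continuity of $\alpha$ are the hypotheses of Whitney's $C^{1,1}$ extension theorem \cite[Chapter~VI, Theorem~4]{Stein} for the jet with value $0$ and derivative $\alpha$ on a compact part of $K$. Using a $\Gamma$-invariant partition of unity, we obtain a periodic function $\varphi_0\in C^{1,1}$ with $\varphi_0=0$ and $d\varphi_0=\alpha$ on $K$.

Choose $0<r_0<1$ so that $\partial_z\varphi_0\ge1/2$ within distance $3r_0$ of $K$. Let
$$
S=\{\varphi_0=0\}\cap\{\dist(\cdot,K)<r_0\}.
$$
By the implicit function theorem, $(q,t)\mapsto q+te$ is a $C^{1,1}$ diffeomorphism of $S\times(-r_0,r_0)$ onto a neighborhood $\mathcal V$ of $K$. Define $\varphi(q+te)=t$ on $\mathcal V$. Along $K$, the forms $d\varphi$ and $\alpha$ both annihilate the tangent space of $S$ and take the value $1$ on $e$. Hence
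\begin{equation}\label{phi}
|\alpha-d\varphi|\le C\dist(\cdot,K)\quad\text{on }\mathcal V .
\end{equation}

Fix a periodic $C^1$ function $0\le\chi\le1$ on $S$ that equals $1$ near $K$ and vanishes at distance greater than $r_0/2$ from $K$. Let $\psi$ be the odd function with $\psi(t)=\mu t$ on $[0,r_0/4]$ and $\psi(t)=t$ on $[r_0/2,\infty)$ that is affine in between. Put
$$
Z_\mu(q+te)=q+\bigl((1-\chi(q))t+\chi(q)\psi(t)\bigr)e\qquad(q\in S,\ |t|<r_0),
$$
and let $Z_\mu$ be the identity outside $\mathcal V$. The derivative of the coefficient of $e$ with respect to $t$ lies in $[\mu,2]$. So $Z_\mu$ is a bi-Lipschitz homeomorphism, and (a) and (b) hold.

In a neighborhood of $K$ that does not depend on $\mu$, we have $Z_\mu(q)=q-(1-\mu)\varphi(q)e$. There
$$
Z_\mu^*\alpha=\mu\alpha+(1-\mu)(\alpha-d\varphi),
$$
and (c) follows from \eqref{phi}.

To prove (d), let $v$ be a vector at a point $q\in\mathcal V$ of differentiability, and let $v'=DZ_\mu(q)v$. Then $d\pi(v)=d\pi(v')$. Regard $\chi$ as a function on $\mathcal V$ that is constant on vertical segments. Differentiating the formula for $Z_\mu$ gives
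$$
\mu\,|d\varphi(v)|\le|d\varphi(v')|+C|d\chi(v)| .
$$
Since $d\chi$ vanishes near $K$ and annihilates $e$, we have $|d\chi(v)|\le C\dist(q,K)|v'|$. By (a) and (b), $\dist(Z_\mu q,K)\le C\dist(q,K)$. Hence \eqref{phi} yields
$$
|d\varphi(v')|\le|\alpha(v')|+C\dist(q,K)|v'|\le C(\mu+\dist(q,K))|v'|_\mu .
$$
As $|v|\le C(|d\pi(v)|+|d\varphi(v)|)$, we conclude that
$$
\frac{|v|}{\mu+\dist(q,K)}\le\frac C\mu\,|v'|_\mu .
$$
The same inequality is immediate outside $\mathcal V$, and it implies (d).
\end{proof}

We now modify $A_\mu$ so that it sends most of $U$ very close to finitely many vertical translates of $K$. It is essential that the constant $L$ below does not depend on how much of $U$ is sent there.

\begin{lemma}\label{sheets}
For every $0<\eta<1$ there is $L\ge1$ with the following property. Given $\eps'>0$, there are a constant $C'\ge1$ and a periodic Borel set $U_0\subset U$ with $|Q\cap U\setminus U_0|<\eps'$. Moreover, for every sufficiently small $\mu$ there are a periodic Borel set $E_\mu\subset U$ and periodic $C'$-Lipschitz mappings $Y_{\mu,\nu}$ of $\Hn$, where $\nu\in\{0,\frac12,\frac13,\dots\}$, such that:
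\begin{enumerate}
\item[(a)] $Y_{\mu,\nu}$ moves points by at most $C$, and $Y_{\mu,\nu}(U)$ lies within distance $L\mu$ of $K$.
\item[(b)] If $\nu>0$, then $Y_{\mu,\nu}$ is a bi-Lipschitz homeomorphism, and
$$d(q,q')\le L\rho_\mu(Y_{\mu,\nu}q,Y_{\mu,\nu}q')+C\eta .$$
\item[(c)] $|Q\cap E_\mu|\to0$ as $\mu\to0$. Almost everywhere in $U\setminus E_\mu$,
$$|DY_{\mu,\nu}|\le C,\qquad|D(\pi\circ Y_{\mu,\nu})-D(\pi\circ\Pi)|\le C'\mu .$$
\item[(d)] $Y_{\mu,0}(U_0)\subset K+\{i\mu e: i\in\Z,\ |i|\le L\}$. As $\nu\to0$, we have $Y_{\mu,\nu}\to Y_{\mu,0}$ uniformly, and $DY_{\mu,\nu}\to DY_{\mu,0}$ almost everywhere on $U_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We make a construction near each simplex $\Delta\subset K$, of any dimension $0\le j\le n$. All choices are made for one simplex in each of the finitely many $\Gamma$-orbits and are then transported by $\Gamma$.

Since $\Delta$ is horizontal, it is not parallel to $e$. So we can fix, independently of $\eta$, affine coordinates $(a,w)\in\R^j\times\R^{2n+1-j}$ such that $\Delta\subset\{w=0\}$ and $e$ is the last basis vector of the $w$-space. By \eqref{A},
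\begin{equation}\label{wA}
w(A_\mu q)=\mu\,w(q)\quad\text{for }q\in U\cap\Pi^{-1}(\Delta).
\end{equation}
Cover the bounded set $w(U\cap\Pi^{-1}(\Delta))$ by finitely many cubes of a grid of mesh $\eta$, with centers $w_1,\dots,w_I$. The $w$-space has dimension at least $2$. Hence there is a smooth compactly supported isotopy $\Phi_t$, $0\le t\le1$, of this space with
$$
\Phi_0=\id,\qquad \Phi_1(w_i)=ie\quad(1\le i\le I).
$$
Let $\{|w|\le R\}$ be a ball that contains the cubes and the support of the isotopy. The constant $L$ will depend only on $I$, $R$ and $\Phi$, and so only on $\eta$.

We next choose $U_0$. Let $D_\Delta$ be a compact subset of the relative interior of $\Delta$, and let $0<\vartheta<1$. We call $\{\|w-w_i\|_\infty\le(1-\vartheta)\eta/2\}$ an \emph{inner cube}. Put
$$
U_0=\bigcup_\Delta\{q\in U:\Pi(q)\in D_\Delta,\ w(q)\text{ lies in an inner cube}\}.
$$
The relative interiors of the simplices $\Delta$ partition $K$, and the preimages under $w$ of the faces of the grid are null sets. Therefore $|Q\cap U\setminus U_0|<\eps'$ if the sets $D_\Delta$ are large enough and $\vartheta$ is small enough. Let $\chi=\chi(a)\in[0,1]$ be smooth, equal to $1$ near $D_\Delta$, and compactly supported in the relative interior of $\Delta$. For $j=0$ this means $\chi=1$.

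Define a mapping $S_\nu$ of the $w$-space as follows. Outside the cubes it is the identity. In the cube centered at $w_i$,
$$
S_\nu(w_i+v)=w_i+\omega(\|v\|_\infty)\frac{v}{\|v\|_\infty},
$$
where $\omega(t)=\nu t$ for $t\le(1-\vartheta)\eta/2$, and $\omega$ is affine from there to $\omega(\eta/2)=\eta/2$. The mappings $S_{\nu,t}=(1-t)\id+tS_\nu$, $0\le t\le1$, preserve each cube and are $C/\vartheta$-Lipschitz. For fixed $\nu>0$ they are uniformly bi-Lipschitz.

For small $\mu$, the sets $N_\Delta=\{a\in\supp\chi,\ |w|\le R\mu\}$ are pairwise disjoint. On $N_\Delta$ put
$$
R_1(a,w)=\bigl(a,\mu S_{\nu,\chi(a)}(w/\mu)\bigr),\qquad
R_2(a,w)=\bigl(a,\mu\Phi_{\chi(a)}(w/\mu)\bigr),
$$
and let $R_1$ and $R_2$ be the identity elsewhere. Finally, set
$$
Y_{\mu,\nu}=R_2\circ R_1\circ A_\mu .
$$
These mappings are Lipschitz with a constant independent of $\mu$ and $\nu$, and they are bi-Lipschitz homeomorphisms when $\nu>0$. The mapping $R_1$ moves points by at most $C\eta\mu$, and $R_2$ moves them by at most $CR\mu$. Together with \eqref{A}, this gives (a).

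The derivative of $\chi$ enters $DR_2^{-1}$ only with a factor $\mu$. So for small $\mu$, the Lipschitz constant of $R_2^{-1}$ is bounded in terms of $\Phi$ alone. Also, $R_2$ changes the weight $\mu+\dist(\cdot,K)$ by a factor bounded in terms of $R$. Hence the Lipschitz constant of $R_2^{-1}$ with respect to $\rho_\mu$ is bounded in terms of $\eta$. Since $R_1$ moves points by at most $C\eta$ in the metric $\rho_\mu$, statement (b) follows from \eqref{Ainverse}.

Let $E_\mu$ be the set of $q\in U$ such that $A_\mu q\in N_\Delta$ for some $\Delta$ that does not contain $\Pi(q)$. As $\mu\to0$, the point $A_\mu q$ tends to $\Pi(q)$ and $N_\Delta$ shrinks into $\Delta$. Thus every $q$ eventually leaves $E_\mu$, and $|Q\cap E_\mu|\to0$. At a point $q\in U\setminus E_\mu$, either $Y_{\mu,\nu}(q)=A_\mu(q)$, or $A_\mu q\in N_\Delta$ with $\Pi(q)\in\Delta$. In the second case, \eqref{wA} gives
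\begin{equation}\label{Y}
Y_{\mu,\nu}(q)=\bigl(a(A_\mu q),\,\mu\,\Phi_t(S_{\nu,t}(w(q)))\bigr),\qquad t=\chi(a(A_\mu q)).
\end{equation}
In both cases $Y_{\mu,\nu}-\Pi$ agrees with $\mu$ times a mapping whose local Lipschitz constant is bounded independently of $\mu$ and $\nu$. This proves (c) for small $\mu$.

If $q\in U_0$ and $\mu$ is small, then \eqref{Y} holds with $t=1$, and it reads
$$
Y_{\mu,\nu}(q)=\bigl(a(A_\mu q),\,\mu\,\Phi_1(w_i+\nu(w(q)-w_i))\bigr)
$$
for some $i$. For $\nu=0$ this is a point of $\Delta+i\mu e$. The formula also shows that the derivatives converge as $\nu\to0$. Since $S_\nu\to S_0$ uniformly, (d) follows.
\end{proof}

\section{Weakly contact homeomorphisms}\label{homeo}

Before giving the estimates, we explain how the pieces fit together. The projection $P$ is weakly contact, but it is discontinuous along $K^*$ and has large fibers. We approximate it by a homeomorphism that squeezes everything outside a very thin tube around $K^*$ into a Carnot-Carath\'eodory neighborhood of $K$ of width comparable to $\mu$. This homeomorphism is not weakly contact, so we compose it with the projection onto the finer skeleton $\delta_\lambda K$. If $\lambda$ is a small multiple of $\mu$, the composition has small fibers.

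Projecting in this way may multiply the derivative by a large constant, which would ruin an iteration. Lemma~\ref{sheets} removes the difficulty. It places most points next to vertical translates of $K$, and by \eqref{selfsimilar} these translates already lie in $\delta_\lambda K$. The large constant therefore appears only on a set whose measure we may choose afterwards. The tube costs little because $p<n+1$. The precise result is as follows.

\begin{proposition}\label{step}
There is a constant $C_0=C_0(n)$ with the following property. For all $1\le p<n+1$ and $\eps>0$ there are an integer $m\ge2$ and a periodic bi-Lipschitz homeomorphism $\Xi$ of $\Hn$ such that, with $\lambda=1/m$:
\begin{enumerate}
\item[(i)] $\dcc(\Xi q,q)\le C_0$ for all $q$;
\item[(ii)] if $\dcc(\Xi q,\Xi q')\le4C_0\lambda$, then $d(q,q')\le\eps$;
\item[(iii)] $\displaystyle\int_Q|D(\pi\circ P^\lambda\circ\Xi)-D(\pi\circ P)|^p\le\eps$.
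\end{enumerate}
\end{proposition}

We first deduce the main theorem from it.

\subsection{Proof of Theorem~\ref{main}}
Fix exponents $1\le p_j\uparrow n+1$. Let $h_0=\id$, and let $\lambda_0$ be the reciprocal of a positive integer, with $2C_0\lambda_0<\eps$. Suppose that we have a periodic bi-Lipschitz homeomorphism $h_j$ and a number $\lambda_j$ with $1/\lambda_j\in\Z$. Put $g_j=\delta_{1/\lambda_j}\circ h_j$. Apply Proposition~\ref{step} with the exponent $p_j$ and a number $\eps_j$ to be specified, obtaining $\Xi_j$ and $m_j$. Define
$$
h_{j+1}=\delta_{\lambda_j}\circ\Xi_j\circ g_j=\Xi_j^{\lambda_j}\circ h_j,\qquad\lambda_{j+1}=\lambda_j/m_j .
$$
As noted in Section~\ref{projection}, the mappings $u_j=P^{\lambda_j}\circ h_j$ are weakly contact and of class $W^{1,p}_{\loc}$ for all $p<n+1$. Moreover,
$$
\pi\circ u_j=\lambda_j\,\pi\circ P\circ g_j,\qquad
\pi\circ u_{j+1}=\lambda_j\,\pi\circ P^{1/m_j}\circ\Xi_j\circ g_j .
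$$
The mapping $g_j$ is bi-Lipschitz and is known before $\eps_j$ is chosen. The set $g_j(Q)$ is bounded, and the integrand in (iii) is periodic. So we can take $\eps_j$ so small that
\begin{equation}\label{cauchy}
\|D(\pi\circ u_{j+1})-D(\pi\circ u_j)\|_{L^{p_j}(Q)}\le2^{-j},\qquad \eps_j\operatorname{Lip}(g_j^{-1})\le2^{-j}.
\end{equation}

By (i), $\dcc(h_{j+1},h_j)\le C_0\lambda_j$. Since $\lambda_{j+1}\le\lambda_j/2$, the sequence $h_j$ converges uniformly to a continuous periodic mapping $f$, and
$$
\dcc(f,h_j)\le2C_0\lambda_j\quad\text{for all }j\ge0 .
$$
In particular $\dcc(f(q),q)<\eps$.

We have $\dcc(u_j,h_j)\le C\lambda_j$ almost everywhere, so $u_j\to f$ in $L^\infty_{\loc}$. By \eqref{cauchy} and periodicity, $D(\pi\circ u_j)$ converges in $L^p_{\loc}$ for every $p<n+1$. The contact equation $Du_j^z=u_j^y\cdot Du_j^x$ shows that $Du_j^z$ converges as well, and the equation passes to the limit. Thus $f$ is weakly contact and belongs to $W^{1,p}_{\loc}$ for all $p<n+1$.

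Suppose that $f(q)=f(q')$. Then $\dcc(h_{j+1}q,h_{j+1}q')\le4C_0\lambda_{j+1}$, that is,
$$
\dcc(\Xi_jg_jq,\Xi_jg_jq')\le4C_0/m_j .
$$
By (ii) and \eqref{cauchy}, $d(q,q')\le2^{-j}$ for every $j$. Hence $f$ is injective. It is open by invariance of domain, and it is proper because it moves points by a bounded amount. Therefore $f$ is a homeomorphism onto $\Hn$. \qed

\subsection{Proof of Proposition~\ref{step}}
We will choose parameters in the order
$$
\eta,\quad \ell,\quad \eps',\quad \mu,\quad \kappa,\quad \nu,\quad v .
$$
Here $\eta,\eps',\mu,\nu$ are as in Lemma~\ref{sheets}, the numbers $\ell\ge2$ and $1/\mu$ are integers, and $\lambda=\mu/\ell$. We always take $\mu$ so small that $L\mu<r$, where $r$ is from Lemma~\ref{vertical}. Set
$$
H_\nu=Z_\mu\circ Y_{\mu,\nu}\circ G_\kappa,\qquad \Xi=\Psi_v^\lambda\circ H_\nu .
$$
If $\nu>0$, then $\Xi$ is a periodic bi-Lipschitz homeomorphism. Each of its factors moves points by at most $C$, so (i) holds with a constant $C_0$ that does not depend on any of the parameters.

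\medskip\noindent{\em Separation of points.}
Let $\nu>0$. We apply, in turn, \eqref{G}, Lemma~\ref{sheets}(b), Lemma~\ref{vertical}(d), \eqref{metrics}, and the fact that $\Psi_v^\lambda$ is $C$-bi-Lipschitz for $d_\lambda$. This gives
\begin{align*}
d(q,q')&\le C\,d(G_\kappa q,G_\kappa q')\\
&\le CL\mu^{-1}d_\mu(H_\nu q,H_\nu q')+C\eta\\
&\le CL\mu^{-1}\dcc(\Xi q,\Xi q')+C\eta .
\end{align*}
Choose $\eta$ so that $C\eta\le\eps/2$. This determines $L$. Then choose $\ell$ so that $4C_0CL/\ell\le\eps/2$. Now (ii) holds whatever the remaining choices are.

\medskip\noindent{\em Estimates for $H_\nu$.}
For a periodic Borel set $E\subset U$, let
$$
\mm(E)=\int_{Q\cap G^{-1}(E)}W^p .
$$
This measure is finite by \eqref{codim}, and it is absolutely continuous because $G$ is locally bi-Lipschitz. Thus $\mm(E)\to0$ as $|Q\cap E|\to0$. Divide $Q$ into a good and a bad part:
$$
\cG=\bigl(Q\cap G^{-1}(U_0)\bigr)\setminus T_\kappa,\qquad \cB=Q\setminus\cG .
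$$

Outside $T_\kappa$, the mapping $Y_{\mu,\nu}\circ G_\kappa=Y_{\mu,\nu}\circ G$ takes values within distance $L\mu$ of $K$. So Lemma~\ref{vertical}(c) and \eqref{G} give
$$
|DH_\nu|_\lambda\le C\Bigl(1+\frac{L\mu}{\lambda}\Bigr)|D(Y_{\mu,\nu}\circ G)|\le CL\ell\,\bigl(|DY_{\mu,\nu}|\circ G\bigr)W
$$
almost everywhere there. By Lemma~\ref{sheets}(c),
\begin{equation}\label{bad}
\int_{\cB\setminus T_\kappa}\bigl(|DH_\nu|_\lambda^p+W^p\bigr)\le(CL\ell)^p\bigl(\mm(U\setminus U_0)+(C')^p\,\mm(E_\mu)\bigr).
\end{equation}
Since $\pi\circ Z_\mu=\pi$ and $P=\Pi\circ G$, the same lemma gives
\begin{equation}\label{good}
\int_{\cG}|D(\pi\circ H_0)-D(\pi\circ P)|^p\le(CC')^p\bigl(\mu^p\,\mm(U)+\mm(E_\mu)\bigr).
\end{equation}
In the tube we only use the crude bound $|DH_\nu|_\lambda\le CC'/(\lambda\kappa)$. By \eqref{codim},
\begin{equation}\label{tube}
\int_{Q\cap T_\kappa}\bigl(|DH_\nu|_\lambda^p+W^p\bigr)\le\Bigl(\frac{CC'}{\lambda}\Bigr)^p\kappa^{n+1-p}+\int_{Q\cap T_\kappa}W^p .
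\end{equation}

Let $\beta>0$. As $L$ and $\ell$ are already fixed, we can choose $\eps'$ so that $(CL\ell)^p\,\mm(U\setminus U_0)<\beta/2$. This determines $C'$. Next choose $\mu$ so that the right sides of \eqref{bad} and \eqref{good} are less than $\beta$. Then, using $p<n+1$, choose $\kappa$ so that the right side of \eqref{tube} is less than $\beta$. All three bounds hold for every $\nu$.

\medskip\noindent{\em Projection onto the finer skeleton.}
By Lemma~\ref{sheets}(d), Lemma~\ref{vertical}(b) and \eqref{selfsimilar},
$$
H_0(\cG)\subset K+\mu^2\Z\,e\subset K+\lambda^2\Z\,e\subset\delta_\lambda K .
$$
As $\nu\to0$, we have $H_\nu\to H_0$ uniformly, and $DH_\nu\to DH_0$ almost everywhere on $\cG$. Here we use Lemma~\ref{sheets}(d) and the fact that $Z_\mu$ is $C^1$ near $K$. For small $\nu$, the set $H_\nu(\cG)$ therefore lies in an open neighborhood of $\delta_\lambda K$ on which $P^\lambda\circ\Psi_v^\lambda=\Pi^\lambda$ for all $v$. Lemma~\ref{continuity}, applied to $\delta_{1/\lambda}\circ H_\nu$, shows that
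$$
D(\Pi^\lambda\circ H_\nu)\to DH_0\quad\text{almost everywhere on }\cG .
$$
The mappings $H_\nu$ are uniformly Lipschitz, so the convergence is bounded. By \eqref{good}, we can fix $\nu>0$ such that, for all $v$,
$$
\int_{\cG}|D(\pi\circ P^\lambda\circ\Xi)-D(\pi\circ P)|^p<\beta .
$$
Finally, choose $v$ by Lemma~\ref{average} with $h=H_\nu$ and $E=\cB$. From \eqref{bad} and \eqref{tube} we get
$$
\int_{\cB}|D(\pi\circ P^\lambda\circ\Xi)-D(\pi\circ P)|^p\le C_p\int_{\cB}\bigl(|DH_\nu|_\lambda^p+W^p\bigr)\le2C_p\beta .
$$
Taking $\beta=\eps/(1+2C_p)$ proves (iii). \qed

\subsection{Proof of Corollary~\ref{approx}}
Let $F$ be a homeomorphism as in Theorem~\ref{main} with $\dcc(F(q),q)<\eps/2$. Let $V$ be the ball $\{v\in\Hn:\dcc(0,v)<\eps/2\}$. For $v\in V$, put $g_v(\xi)=g(\xi)v$. Then $F\circ g_v$ is a topological embedding, and $\dcc(F\circ g_v,g)<\eps$. We show that almost every $v$ gives the required regularity.

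Let $F_i$ be mollifications of $F$, and fix a Borel representative of $DF$. The mapping $v\mapsto g(\xi)v$ preserves Lebesgue measure. So for every compact $A\subset\Omega$ and every $p<n+1$,
$$
\int_V\int_A|DF_i-DF|^p(g_v(\xi))\,d\xi\,dv\le|A|\int_{g(A)V}|DF_i-DF|^p\longrightarrow0 .
$$
Use a countable family of sets $A$ and exponents $p$, and pass to a subsequence. We find that for almost every $v$, the mapping $F\circ g_v$ belongs to $W^{1,p}_{\loc}$ for all $p<n+1$, with derivative $(DF\circ g_v)Dg_v$. By Fubini's theorem, for almost every $v$ the contact equation for $F$ holds at $g_v(\xi)$ for almost every $\xi$. Hence $F\circ g_v$ is weakly contact. \qed

\section{Non-existence of embeddings at the critical exponent}\label{nonexistence}

In this section constants may depend on $f$ and on the ball under consideration. Both non-existence statements come from the following criterion, which is an integral form of the argument in \cite{HS}. For $f\colon\Omega\to\Hn$ and $\eps>0$, let
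$$
o_\eps(\xi)=\Bigl(\frac1{|B(\xi,\eps)|}\int_{B(\xi,\eps)}\dcc(f(\xi),f(\xi'))^{n+2}\,d\xi'\Bigr)^{1/(n+2)} .
$$

\begin{proposition}\label{criterion}
Let $k>n$, and let $f\colon\Omega\to\Hn$ be continuous. If
\begin{equation}\label{small}
\liminf_{\eps\to0}\ \eps^{-(n+1)}\int_Bo_\eps^{n+2}=0
\end{equation}
for some ball $B\Subset\Omega$, then $f$ is not injective.
\end{proposition}

\begin{proof}
Suppose that $f$ is injective. After translating and rescaling, $B$ contains $D\times D'$, where $D$ is the closed unit ball of $\R^{n+1}$ and $D'$ is a closed ball of $\R^{k-n-1}$, or a point if $k=n+1$. By Tietze's theorem and smoothing, there is a smooth mapping $g\colon\R^{2n+1}\to\R^{n+1}$ with
$$
|g(f(\xi_1,\xi_2))-\xi_1|<1/4\quad\text{on }D\times D' .
$$
Let $\omega_0$ be an $(n+1)$-form on $\R^{n+1}$ with integral $1$ and support in $\{|\xi_1|<1/2\}$, and put $\omega=g^*\omega_0$. Let $f_\eps$ be the standard mollification of $f$. For small $\eps$, the displayed inequality also holds for $f_\eps$. So $g\circ f_\eps(\cdot,\xi_2)$ has degree one over $\supp\omega_0$, and
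$$
\int_{D\times\{\xi_2\}}f_\eps^*\omega=1\quad\text{for all }\xi_2\in D' .
$$

On $\ker\alpha$, multiplication by the symplectic form $d\alpha$ is an isomorphism from $(n-1)$-forms to $(n+1)$-forms. Hence $\omega=\alpha\wedge\beta_0+d\alpha\wedge\gamma$, with smooth forms $\beta_0,\gamma$ that vanish wherever $\omega$ does. Equivalently,
$$
\omega=\alpha\wedge\beta+d(\alpha\wedge\gamma),\qquad\beta=\beta_0+d\gamma .
$$
The form $\gamma$ vanishes near $f_\eps(\partial D\times D')$. By Stokes' theorem and integration over $D'$,
\begin{equation}\label{lower}
1\le C\int_B|f_\eps^*\alpha|\,|Df_\eps|^n .
\end{equation}

To estimate the integrand at a point $\xi$, recall that left translations are affine and thus commute with mollification. So we may assume that $f(\xi)=0$. Then $|\pi(f(\xi'))|\le C\dcc(f(\xi),f(\xi'))$ and $|f^z(\xi')|\le C\dcc(f(\xi),f(\xi'))^2$. By H\"older's inequality, at the point $\xi$,
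$$
|f_\eps^y|\le Co_\eps,\qquad|D(\pi\circ f_\eps)|\le Co_\eps/\eps,\qquad|Df_\eps^z|\le Co_\eps^2/\eps .
$$
It follows that $|f_\eps^*\alpha|\le Co_\eps^2/\eps$. Since $o_\eps$ is bounded, also $|Df_\eps|\le Co_\eps/\eps$. Now \eqref{lower} contradicts \eqref{small}.
\end{proof}

\subsection{Proof of Theorem~\ref{endpoint}}
Take a ball $B$ with $10B\Subset\Omega$, and let $M$ be the function given by Lemma~\ref{pointwise} for $2B$. The maximal operator is bounded on weak $L^{n+1}$, so $|\{M>t\}|\le Ct^{-(n+1)}$. Let $m(\eps)$ be the modulus of continuity of $f\colon2B\to(\Hn,\dcc)$. For $\xi\in B$ and $|\xi-\xi'|<\eps$, with $\eps$ small,
$$
\dcc(f(\xi),f(\xi'))\le C\min\{\eps M(\xi),m(\eps)\}+C\min\{\eps M(\xi'),m(\eps)\}.
$$
Therefore
\begin{align*}
\int_Bo_\eps^{n+2}&\le C\int_{2B}\min\{\eps M,m(\eps)\}^{n+2}\\
&\le C\int_0^{m(\eps)}t^{n+1}\,|\{\eps M>t\}|\,dt\le C\eps^{n+1}m(\eps).
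\end{align*}
Since $m(\eps)\to0$, Proposition~\ref{criterion} applies. \qed

\subsection{Proof of Theorem~\ref{scale}}
Suppose that $sp<n+1$, where $0<s\le1$. Apply Corollary~\ref{approx} to the inclusion $\Omega\subset\R^k\subset\R^{2n+1}$, obtaining an embedding $f$. If $s=1$, we are done. If $s<1$, choose $p_0$ with $\max\{1,sp\}<p_0<n+1$, and let $p_1=\min\{p,p_0\}$. Then $p_1>sp$. The function $M$ of Lemma~\ref{pointwise} is in $L^{p_0}$. As $f$ is locally bounded, on small balls we have
$$
\dcc(f(\xi),f(\xi'))^p\le C|\xi-\xi'|^{p_1}\bigl(M(\xi)^{p_1}+M(\xi')^{p_1}\bigr).
$$
Hence $f\in W^{s,p}_{\loc}(\Omega;\Hn)$.

Conversely, let $sp\ge n+1$ and $s\ge\frac{n+1}{n+2}$, and let $f\in W^{s,p}_{\loc}(\Omega;\Hn)$ be continuous. The case $s=1$ is contained in Theorem~\ref{endpoint}. If $s<1$, the convergence of the defining integral shows that, for a small ball $B$,
$$
I(\eps):=\eps^{-k}\int_B\int_{B(\xi,\eps)}\dcc(f(\xi),f(\xi'))^p\,d\xi'\,d\xi
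$$
satisfies $\eps^{-sp}I(\eps)\to0$. If $p\le n+2$, the local boundedness of $f$ gives $\int_Bo_\eps^{n+2}\le CI(\eps)$, and \eqref{small} follows from $sp\ge n+1$. If $p>n+2$, H\"older's inequality gives $\int_Bo_\eps^{n+2}\le CI(\eps)^{(n+2)/p}$, and \eqref{small} follows from $s(n+2)\ge n+1$. In either case, $f$ is not injective by Proposition~\ref{criterion}. \qed

\end{document}
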